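\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\F{\mathbb F_p}
\newcommand\St{\operatorname{St}}
\newcommand\gr{\operatorname{gr}}
\newcommand\CC{\mathcal C}

\begin{document}
\title{Width and Normal Subgroup Growth in Branch Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bartholdi showed that the Lie algebra of the Gupta--Sidki $3$-group has unbounded width. We find the exact order of growth of the width, taken over all central series at once, for every Gupta--Sidki $p$-group $G$. The largest rank of $N/[N,G]$, for $N$ normal of index at most $p^n$, has order $n^{\log_p\sqrt2}$, and the number of such $N$ is $p^{\Theta(n^{\log_p2})}$ (Corollary~\ref{cor:main}).

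The same holds for all torsion GGS and multi-EGS groups on the $p$-ary tree, with $\sqrt2$ replaced by an algebraic integer given by an explicit recursion (Theorem~\ref{thm:rec}).

These results rest on a general theorem on just-infinite branch $p$-groups: the width grows like a power $n^\theta$, and the number of normal subgroups is $p^{\Theta(n^{2\theta})}$ if $\theta>0$ and polynomial in $n$ if $\theta=0$ (Theorem~\ref{thm:normal}).
\end{abstract}
\maketitle

\section{Introduction}
Our first aim is to measure how wide the Gupta--Sidki groups~\cite{GS} are. For an infinite group $G$ whose proper quotients are finite $p$-groups, put
\begin{align*}
W(n)&=\max\{\log_p|N:[N,G]|\ :\ N\triangleleft G,\ |G:N|\le p^n\},\\
B(n)&=\#\{N\triangleleft G\ :\ |G:N|\le p^n\}.
\end{align*}
The function $W$ is the best bound valid for the homogeneous components of the Lie rings of all $N$-series of $G$ (see \S\ref{ss:series}), and $B$ is the normal subgroup growth.

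Bartholdi~\cite[Corollary~3.9]{B05} computed the Lie algebra of the Gupta--Sidki $3$-group. He found a lower central factor of rank $2^k$ in its quotient by the stabilizer of level $2k+1$, so $W$ is unbounded and has order at least $n^{\log_3\sqrt2}$. At the end of that paper he derived a rough lower bound $3^{n^{\log_32}}$ for the number of normal subgroups, and left finer estimates open. We shall prove the matching upper bounds, and extend both results to all odd primes: the Gupta--Sidki $p$-group satisfies
\[W(n)\asymp n^{\log_p\sqrt2},\qquad \log B(n)\asymp n^{\log_p2}.\]
In particular, for $p=3$ the lower central series attains, up to a constant factor, the largest width that a central series can have.

We shall in fact treat every torsion GGS or multi-EGS group on the $p$-ary tree. Such a group has a degree $r\in\{1,\dots,p-2\}$, namely the largest degree of its defining vectors viewed as polynomials on $\F$. We show in Corollary~\ref{cor:main} that
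\[W(n)\asymp n^{\log_p\delta},\qquad \log B(n)\asymp n^{2\log_p\delta},\]
where $\delta$ depends only on $p$ and $r$ and is the growth rate of the recursion in Theorem~\ref{thm:rec}. It equals $\sqrt2$ for $r=p-2$, the golden ratio for $r=p-3$, and $2$ for $(p-3)/2\le r\le p-4$. We determine orders of growth, and not the implied constants.

Finally, Theorem~\ref{thm:normal} shows that a law of this form holds in every self-replicating regular branch group whose proper quotients are finite $p$-groups. The only alternative is that $W$ is bounded and $B(n)\asymp n^\kappa(\log n)^j$. The Grigorchuk group is of this second kind: the enumeration in~\cite{B05} gives $\kappa=1+\log_23$ and $j=0$.

Work since~\cite{B05} has mostly concerned groups of bounded width. Bartholdi, Eick and Hartung~\cite{BEH} computed nilpotent quotients by machine. Fern\'andez-Alcober, Garciarena and Noce~\cite{FGN} found the lower central series of a large family of non-torsion GGS groups. Klopsch and Thillaisundaram~\cite{KT} bounded $W$ for the congruence completions of non-torsion regular branch multi-EGS groups. Barnea and Schlage-Puchta determined the growth type of the number of all subgroups of the Gupta--Sidki groups~\cite{BS20}. They also point out in~\cite{BS17} that, for a general pro-$p$ group, the available estimates only place $\log B(n)$ between $W(n)^2$ and $nW(n)$, with $W$ measured by ranks. Theorem~\ref{thm:normal} closes this gap for our class of groups, at its lower end.

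\subsection{Philosophy}
A normal subgroup of a branch group is determined inside a bounded number of copies of the permutation module on one level of the tree. This principle goes back to Grigorchuk~\cite{Gr}, and is used in~\cite{CST,B05,KT}. The width is therefore governed by the largest number of generators of a submodule of that module. For Artinian rings the analogous quantity is Watanabe's \emph{Dilworth number}~\cite{W}. We borrow two ideas from that theory: the extremal submodules form a lattice~\cite{IW}, and the kernel of a single operator gives an upper bound~\cite{W}.

The Dilworth numbers alone do not carry enough information for an induction on the level. We therefore kill only the directed generator, and weigh the Jordan blocks of the rooted generator by a concave function. One level of the tree then turns a Jordan block into several blocks, whose sizes are subject to a single inequality. The main work, in Proposition~\ref{prop:key}, is to show that no other submodule does better.

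\subsection{Notation}
Groups act on the left. We write $f\asymp g$ if $f/g$ lies between two positive constants for all large arguments; constants may depend on the group. If $H$ acts on a group $N$, then $[N,H]$ is the normal subgroup of $N$ generated by the elements $y^{-1}h(y)$. The augmentation ideal of $\F G$ is $\varpi$, and $\Bbbk$ is an algebraic closure of $\F$.

\subsection{$N$-series}\label{ss:series}
An $N$-series is a descending series $G=H_1\ge H_2\ge\cdots$ with $[H_i,H_j]\le H_{i+j}$, and its Lie ring is $\bigoplus H_i/H_{i+1}$. It has \emph{finite width} if the ranks of its factors are bounded. Since $[H_i,G]\le H_{i+1}$, we have
\[\log_p|H_i:H_{i+1}|\le W(\log_p|G:H_i|)\]
whenever $H_i\neq1$. Conversely, every $N/[N,G]$ with $N\ne1$ is a factor of a central series $G=N_0\ge N_1\ge\cdots$, and hence of the $N$-series $H_i=N_{\lfloor\log_2i\rfloor}$.

\section{Branch groups}
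Let $X$ be an alphabet with $d\ge2$ letters. The section of an automorphism $g$ of the tree $X^*$ at a vertex $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. For $G\le\operatorname{Aut}X^*$, let $\St(k)$ be the pointwise stabilizer of $X^k$ in $G$. For $H\le\operatorname{Aut}X^*$, we identify $H^{X^k}$ with the group of automorphisms that fix $X^k$ and have all their sections on that level in $H$.

\begin{defn}\label{def:branch}
A group $G\le\operatorname{Aut}X^*$ is \emph{$p$-branch} if
\begin{enumerate}
\item $G$ is transitive on $X$ and contains the sections of its elements, and for each $x\in X$ the map $g\mapsto g|_x$ sends the stabilizer of $x$ onto $G$;
\item $G$ has a normal subgroup $K$ of finite index with $K^X\le K$;
\item every proper quotient of $G$ is a finite $p$-group.
\end{enumerate}
\end{defn}
By induction, (1) and (2) hold with $X^k$ in place of $X$; in particular $G$ is infinite. We do not assume the congruence subgroup property. From now on $G$ is $p$-branch.

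If $G$ acts on a group $P$, then it acts on $P^{X^k}$ by $(gy)(gv)=g|_v\,y(v)$. When $P=G$ with the conjugation action, this extends the conjugation action on $\St(k)\le G^{X^k}$.

\begin{lem}\label{lem:proj}
Let $N\le P^{X^k}$ be $G$-invariant. Then all coordinate projections of $N$ are equal to the same $G$-invariant subgroup $\pi(N)$ of $P$, and
\[[\pi(N),K]^{X^k}\le[N,K]\le N\le\pi(N)^{X^k}.\]
\end{lem}
\begin{proof}
By~(1) each projection is $G$-invariant, so they all coincide by transitivity. Let $h\in K^{X^k}\le K$ have a single non-trivial section, at $v$. For $y\in N$, the element $y^{-1}h(y)$ is trivial away from $v$, and equals $y(v)^{-1}h|_v(y(v))$ at $v$. These elements generate $[\pi(N),K]^{X^k}$.
\end{proof}

\subsection{Dilworth numbers}
For a finite $p$-group $P$ on which $G$ acts, put
\[\omega(P)=\max_N\log_p|N:[N,G]|,\qquad \omega_K(P)=\max_N\log_p|N:[N,K]|,\]
where $N$ ranges over the $G$-invariant subgroups of $P$. The action factors through a finite $p$-group. So if $P$ is an $\F G$-module, then $\omega(P)$ is both the largest number of generators needed for a submodule and the largest dimension of a trivial subquotient. Let $M_k=\F^{X^k}$ be the permutation module, and put
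\[w_k=\omega(M_k).\]

\begin{lem}\label{lem:dil}
We have $\omega(P^{X^k})\le w_k\log_p|P|$ and $\omega_K(P^{X^k})\le|G:K|\,w_k\log_p|P|$.
\end{lem}
\begin{proof}
If $P_0$ is an invariant normal subgroup of $P$ and $\bar N$ is the image of $N$ in $P/P_0$, then
\[|N:[N,G]|\le|N\cap P_0:[N\cap P_0,G]|\cdot|\bar N:[\bar N,G]|,\]
and likewise for $K$. So $\omega$ and $\omega_K$ are subadditive in extensions. Now $P$ has an invariant normal series with factors $\F$, which gives a series of $P^{X^k}$ with factors $M_k$. Finally, a submodule $N$ of $M_k$ is generated by $w_k$ elements, so $N/[N,K]$ is a quotient of $\F[G/K]^{w_k}$.
\end{proof}

\begin{prop}\label{prop:mult}
There is a real number $\delta=\delta(G)\ge1$ such that $\delta^k/|G:K|\le w_k\le\delta^k$ for all $k$.
\end{prop}
\begin{proof}
Write $M_{k+l}=M_l^{X^k}$. A trivial subquotient of $M_l$ of dimension $w_l$ gives a subquotient $M_k^{\oplus w_l}$ of $M_{k+l}$. Hence $w_{k+l}\ge w_kw_l$.

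If $N$ is a submodule of $M_{k+l}$, then by Lemma~\ref{lem:proj} the module $N/[N,G]$ is a subquotient of $(\pi(N)/[\pi(N),K])^{X^k}$. By Lemma~\ref{lem:dil} its dimension is at most $w_k\,\omega_K(M_l)\le|G:K|\,w_kw_l$. Thus $w_k$ is supermultiplicative and $|G:K|\,w_k$ is submultiplicative, and Fekete's lemma applies.
\end{proof}

\subsection{The Gupta--Sidki groups and their relatives}\label{ss:egs}
Let $p$ be odd and $X=\F$, and let $a$ be the automorphism $a(xw)=(x+1)w$. Given $z\in\F$ and a non-zero function $f\colon\F\to\F$ with $f(z)=0$, the associated \emph{directed automorphism} $t$ fixes the first level and has sections
\[t|_z=t,\qquad t|_x=a^{f(x)}\quad(x\ne z).\]
A \emph{multi-EGS group} is generated by $a$ and a non-empty set of directed automorphisms. With a single one it is a \emph{GGS group}. We view each $f$ as a polynomial of degree less than $p$, and call the largest of their degrees the \emph{degree} $r\ge1$ of the group.

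The Gupta--Sidki $p$-group is the GGS group with $z=0$, $f(1)=1$, $f(2)=-1$ and $f=0$ elsewhere. Here $f=(x-2)^{p-1}-(x-1)^{p-1}$, so $r=p-2$.

We use the following facts from~\cite{TU}, collected in~\cite[\S3]{KT}. A multi-EGS group is torsion, and then a $p$-group, if and only if $\sum_xf(x)=0$ for each of its functions $f$; this says $r\le p-2$. In that case it is just-infinite and satisfies (1) and (2) of Definition~\ref{def:branch}, with $K=[G,G]$ or $K=\gamma_3(G)$. Torsion multi-EGS groups are therefore $p$-branch.

\section{Permutation modules}
In this section $G$ is a multi-EGS group of degree $r$, with $1\le r\le p-2$. We shall compute $w_k$ exactly.

Let $\CC$ be the cone of concave non-decreasing functions $V\colon\{0,\dots,p\}\to\mathbb R$ with $V(0)=0$. These are the functions
\begin{equation}\label{eq:mu}
V(l)=\sum_{j=1}^p\mu_j\min(l,j),\qquad\mu_j\ge0.
\end{equation}
Call a sequence of positive integers $g_1,\dots,g_m$ \emph{admissible} if
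\[g_1+\dots+g_m+(m-1)r\le p.\]
For $V\in\CC$, put $V^\sharp(0)=0$ and
\[V^\sharp(l)=\max\{V(g_1)+\dots+V(g_m)\ :\ g_1,\dots,g_m\text{ admissible},\ m\le l\}.\]

\begin{thm}\label{thm:rec}
Let $V_0(l)=\min(l,1)$ and $V_{k+1}=V_k^\sharp$. Then $w_k=V_k(1)$ for all $k\ge0$.
\end{thm}

We first check that the recursion stays in $\CC$.

\begin{lem}\label{lem:concave}
If $V\in\CC$ then $V^\sharp\in\CC$.
\end{lem}
\begin{proof}
Put $\Psi(m)=\sum_j\mu_j\min(jm,\,p+r-rm)$. An admissible sequence of length $m$ has $\sum V(g_i)\le\Psi(m)$. If $m\ge1$ and $p+r-rm\ge0$, we attain $\Psi(m)$ by splitting $p+r-rm$ into $m$ parts as equal as possible and discarding zero parts. For other $m$ we have $\Psi(m)\le0$. Thus $V^\sharp(l)=\max_{0\le m\le l}\Psi(m)$. Since $\Psi$ is concave and $\Psi(0)=0$, this lies in $\CC$.
\end{proof}

\subsection{The lower bound}
Identify $\F^X$ with $\F[a]/(a^p-1)$, and use the basis $e_i=(a-1)^i$ for $0\le i<p$. Other $e_i$ are read as $0$. Multiplication by the function $x$ is the operator $a\frac d{da}$, and sends $e_i$ to $ie_{i-1}+ie_i$. Consequently, multiplication by a polynomial of degree $m$ with leading coefficient $c$ acts by
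\begin{equation}\label{eq:lower}
e_i\longmapsto c\,i(i-1)\cdots(i-m+1)\,e_{i-m}+(\text{a combination of the }e_{i'}\text{ with }i'>i-m).
\end{equation}
Write $A=a-1$, and $T=t-1$ for a directed generator $t$ with data $(z,f)$. For an $\F G$-module $Q$, these act on $Q^X=\F^X\otimes Q$ by
\begin{equation}\label{eq:action}
A(e_i\otimes q)=e_{i+1}\otimes q,\qquad T=\sum_{h=1}^{p-1}\binom fh\otimes A^h+\bigl(1-(x-z)^{p-1}\bigr)\otimes T.
\end{equation}
Here $\binom fh$ is a polynomial in $x$ of degree at most $hr$.

For $1\le l\le p$, let $J_l=\F[A]/(A^l)$. It is a $G$-module on which the directed generators act trivially.

\begin{lem}\label{lem:lower}
We have $\omega(J_l^{X^k})\ge V_k(l)$. In particular $w_k\ge V_k(1)$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_m$ be admissible, with $m\le l$. Define $x_m=0$ and $x_j=x_{j+1}+g_{j+1}+r$ for $1\le j<m$, so that $x_1+g_1\le p$. In $J_m^X$, let
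\[N=\langle e_i\otimes A^{j-1}:i\ge x_j\rangle,\qquad R=\langle e_i\otimes A^{j-1}:i\ge x_j+g_j\rangle,\]
where $j$ runs over $1,\dots,m$. Both spaces are stable under $A$. Since $x_j-hr\ge x_{j+h}+g_{j+h}$, formulas \eqref{eq:lower} and \eqref{eq:action} give $TN\subseteq R$ for every directed generator. Hence $N/R\cong J_{g_1}\oplus\dots\oplus J_{g_m}$, and this is a subquotient of $J_l^X$. It follows that
\[\omega(J_l^{X^{k+1}})\ge\sum_j\omega(J_{g_j}^{X^k}),\]
and we conclude by induction on $k$.
\end{proof}

\subsection{A graded model}
By a \emph{pair} we mean a finite-dimensional $\Bbbk$-vector space $Q$ with two endomorphisms $A,T$ such that $A^p=0$. Its submodules are the subspaces stable under both. Put
\[s=p-1-r\ge1.\]
We define a new pair $Q^\sharp=\bigoplus_{i=0}^{p-1}e_i\otimes Q$ as follows. For $y=\sum e_i\otimes y_i$, set $\sigma(y)=Ay_r+Ty_{p-1}$ and
\begin{equation}\label{eq:model}
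Ay=\sum_ie_{i+1}\otimes y_i,\qquad Ty=e_0\otimes\sigma(y)+\sum_{i=1}^s\binom{i+r}r\,e_i\otimes Ay_{i+r}.
\end{equation}
The binomial coefficients here are non-zero modulo $p$. The construction respects submodules, quotients and direct sums. Let $L_0=\Bbbk$ with $A=T=0$, and $L_{k+1}=L_k^\sharp$. For $p=3$ this is, up to conventions, the recursion behind the Lie graph in~\cite{B05}; compare also~\cite{B15}.

For a pair $N$, let $R(N)=\sum_{i\ge0}A^iTN$ and $I_jN=A^jN+R(N)$. For $V\in\CC$ as in~\eqref{eq:mu}, put
\[\Phi_V(N)=\sum_j\mu_j\dim N/I_jN,\qquad \omega_V(Q)=\max_{N\le Q}\Phi_V(N).\]
Thus $\Phi_V(N)$ is the sum of $V$ over the sizes of the Jordan blocks of $A$ on $N/R(N)$. In particular $\Phi_{V_0}(N)=\dim N/(AN+TN)$.

\begin{lem}\label{lem:graded}
We have $w_k\le\omega_{V_0}(L_k)$.
\end{lem}
\begin{proof}
Choose a directed generator $t$ whose function $f$ has degree $r$. Replacing $t$ by a power, we may assume that $f$ has leading coefficient $1/r!$. Put
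\[\alpha_1=\beta_1=1,\qquad\alpha_{j+1}=\beta_j+r\alpha_j,\qquad\beta_{j+1}=\beta_j+(p-1)\alpha_j.\]
Give $e_{i_j}\otimes\dots\otimes e_{i_k}$ the weight $i_j\alpha_j+\dots+i_k\alpha_k$. On the tensor product of the factors $j,\dots,k$, the operator $A$ is homogeneous of weight $\alpha_j$. We claim that $T$ raises weights there by at least $\beta_j$, and that its part of weight $\beta_j$ is the operator $T$ of $L_{k-j+1}$.

This follows from \eqref{eq:lower} and \eqref{eq:action} by downward induction on $j$. The term $\binom fh\otimes A^h$ raises weights by at least $h(\alpha_{j+1}-r\alpha_j)=h\beta_j$. So only $h=1$ contributes, through $e_i\mapsto\binom ire_{i-r}$. The last term of~\eqref{eq:action} raises weights by at least $\beta_{j+1}-(p-1)\alpha_j=\beta_j$, and contributes through $e_{p-1}\mapsto-(p-1)!\,e_0=e_0$.

Now let $N$ be a submodule of $M_k$. The lowest-weight parts of its elements span over $\Bbbk$ a submodule $\gr N$ of $L_k$ of the same dimension, and $A\gr N+T\gr N\subseteq\gr(AN+TN)$. Hence
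\[\dim N/\varpi N\le\dim N/(AN+TN)\le\Phi_{V_0}(\gr N).\qedhere\]
\end{proof}

\begin{lem}\label{lem:lattice}
Let $Q$ be a pair and $V\in\CC$.
\begin{enumerate}
\item For a submodule $Q_0$, the number $\omega_V(Q)$ is at least each of $\omega_V(Q_0)$ and $\omega_V(Q/Q_0)$, and at most their sum.
\item There is a smallest submodule $N$ with $\Phi_V(N)=\omega_V(Q)$. It is preserved by every linear automorphism of $Q$ that conjugates $A$ and $T$ to non-zero multiples of themselves.
\end{enumerate}
\end{lem}
\begin{proof}
If $\bar N$ is the image of $N$ in $Q/Q_0$, then $N/I_jN$ maps onto $\bar N/I_j\bar N$, and the kernel is a quotient of $(N\cap Q_0)/I_j(N\cap Q_0)$. This gives~(1).

Since $I_j(N_1+N_2)=I_jN_1+I_jN_2$ and $I_j(N_1\cap N_2)\subseteq I_jN_1\cap I_jN_2$, we have
\[\Phi_V(N_1+N_2)+\Phi_V(N_1\cap N_2)\ge\Phi_V(N_1)+\Phi_V(N_2).\]
So the maximizers are closed under intersection. The automorphisms in~(2) permute them, and therefore fix the smallest one.
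\end{proof}

\subsection{The upper bound}
We begin with pairs on which $T$ vanishes.

\begin{lem}\label{lem:Tzero}
If $T=0$ on $Q$, then $\omega_V(Q^\sharp)\le\Phi_{V^\sharp}(Q)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lattice}(1) we may assume $Q=\Bbbk[A]/(A^l)$. Then $Q^\sharp$ has the basis $b_{i,j}=e_i\otimes A^{j-1}$ with $1\le j\le l$, and
\[Ab_{i,j}=b_{i+1,j},\qquad Tb_{i,j}=\binom irb_{i-r,j+1}.\]
The smallest maximizer $N$ is preserved by all maps $b_{i,j}\mapsto\zeta^i\eta^jb_{i,j}$ with $\zeta,\eta\in\Bbbk^\times$. It is therefore spanned by basis vectors. Assume $N\ne0$, and let $j_0$ be the first $j$ that occurs in $N$. For each $j\ge j_0$, the $b_{i,j}$ in $N$ are those with $i\ge x_j$, for some $x_j<p$. The Jordan blocks of $A$ on $N/R(N)$ have sizes
\[g_{j_0}=p-x_{j_0},\qquad g_{j+1}=\max(x_j-r,0)-x_{j+1}\quad(j_0\le j<l),\]
of which some may be zero. Let $j_1$ be the last $j$ with $g_j>0$. Then $x_j>r$ for $j_0\le j<j_1$, so $\sum g_j=p-(j_1-j_0)r-x_{j_1}$. The non-zero $g_j$ thus form an admissible sequence of length at most $l$, and $\Phi_V(N)\le V^\sharp(l)$.
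\end{proof}

\begin{prop}\label{prop:key}
Let $V\in\CC$. If $s=1$, assume that $V$ is a multiple of $\min(l,1)$ or of $\min(l,2)$. Then $\omega_V(Q^\sharp)\le\omega_{V^\sharp}(Q)$ for every pair $Q$.
\end{prop}
\begin{proof}
We use induction on $\dim Q$, the case $Q=0$ being trivial. Let $N$ be the smallest maximizer of $\Phi_V$ in $Q^\sharp$, and write $R=R(N)$.

\smallskip\noindent\emph{Two reductions.}
The space $Q_0=\{y_{p-1}:y\in N\}$ contains all components of all elements of $N$, because $AN\subseteq N$. Looking at $(Ty)_s$ and $(Ty)_0$, we see that $Q_0$ is a submodule of $Q$. Since $N\subseteq Q_0^\sharp$, we are done by induction unless $Q_0=Q$.

Next let $Z=\{q:e_0\otimes q\in R\}$, so that $e_i\otimes Z\subseteq R$ for all $i$. For $q\in Z$, the space $R$ contains
\[T(e_r\otimes q)=e_0\otimes Aq\quad\text{and}\quad T(e_{p-1}\otimes q)=e_0\otimes Tq+\tbinom{p-1}re_s\otimes Aq.\]
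So $Z$ is a submodule, and $Z^\sharp\subseteq R$. Then $\Phi_V(N)=\Phi_V(N/Z^\sharp)\le\omega_V((Q/Z)^\sharp)$, and we are done by induction unless $Z=0$. We may therefore assume
\begin{equation}\label{eq:red}
Q=\{y_{p-1}:y\in N\},\qquad R\cap(e_0\otimes Q)=0.
\end{equation}

\smallskip\noindent\emph{The case $s\ge2$.}
Say that $y$ has \emph{class} $c\in\mathbb Z/s$ if $y_i=0$ for all $i\not\equiv c\pmod s$. Let $\zeta\in\Bbbk$ be a primitive $s$-th root of unity. Since $p-1\equiv r\pmod s$, the map $e_i\otimes q\mapsto\zeta^ie_i\otimes q$ conjugates $A$ to $\zeta A$ and $T$ to $\zeta^{-r}T$. By Lemma~\ref{lem:lattice}(2), $N$ is the direct sum of its parts of each class. Note that $\sigma$ vanishes on all classes other than $r$, and that $Ty$ involves only the $y_i$ with $r\le i\le r+s$. We proceed in four steps.

(a) \emph{$\sigma$ vanishes on $AN+TN$.} If $y\in N$ has class $r-1$, then
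\[ATy=\tbinom{p-2}re_s\otimes Ay_{p-2},\qquad TAy=e_0\otimes\sigma(Ay)+\tbinom{p-1}re_s\otimes Ay_{p-2}.\]
Both lie in $R$, so $\sigma(Ay)=0$ by~\eqref{eq:red}. If $y\in TN$ has class $r$, then $y_{p-1}=0$ because $s<p-1$. So $Ty=e_0\otimes\sigma(y)$, and again $\sigma(y)=0$.

(b) \emph{$\sigma$ vanishes on $N$.} By~(a), $N_1=N\cap\ker\sigma$ is a submodule. The map $y\mapsto y_0$ sends $I_jN$ onto $\sigma(N)$ and kills $I_jN_1$. Hence
\[\dim I_jN-\dim I_jN_1\ge\dim\sigma(N)=\dim N-\dim N_1.\]
Thus $\Phi_V(N_1)\ge\Phi_V(N)$, and $N_1=N$ by minimality.

(c) \emph{Let $E=TQ$. Then $e_i\otimes E\subseteq R$ for all $i\ge1$, and $AE=TE=0$.} Given $q\in Q$, choose $y\in N$ of class $r$ with $y_{p-1}=q$. By~(b) we have $Ay_r=-Tq$, and
\begin{equation}\label{eq:Ty}
Ty=\tbinom{p-1}re_s\otimes Aq,\qquad TAy=(r+1)\,e_1\otimes Ay_r=-(r+1)\,e_1\otimes Tq.
\end{equation}
The second formula gives the first assertion. Applying (b) to $e_r\otimes E$ and $e_{p-1}\otimes E$ gives the second.

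(d) \emph{Passage to $\bar Q=Q/E$, on which $T=0$.} Let $\bar N$ be the image of $N$ in $\bar Q^\sharp$, and put $N^*=\bar N+e_{p-1}\otimes\bar Q$. The operator $A$ kills $e_{p-1}\otimes\bar Q$, and $T(e_{p-1}\otimes\bar Q)\subseteq T\bar N$ by the first formula of~\eqref{eq:Ty}. So $N^*$ is a submodule, and $I_jN^*=I_j\bar N$ for all $j$.

Suppose that $e_{p-1}\otimes\bar q\in\bar N$. Then some $y\in N$ has $y_{p-1}\in q+E$ and $y_r\in E$, so $Tq=\sigma(y)=0$ by (b) and (c). Therefore
\[\dim N^*-\dim\bar N\ge\dim Q/\ker T=\dim E.\]
On the other hand, by~(c) the kernel of $N/I_jN\to\bar N/I_j\bar N$ has dimension at most $\dim E$. Hence $\dim N/I_jN\le\dim N^*/I_jN^*$ for all $j$. Lemma~\ref{lem:Tzero} now gives
\[\Phi_V(N)\le\Phi_V(N^*)\le\Phi_{V^\sharp}(\bar Q)\le\omega_{V^\sharp}(Q).\]

\smallskip\noindent\emph{The case $s=1$.}
The admissible sequences are those of length $1$ and $(1,1)$. So
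\begin{equation}\label{eq:s1}
\min(l,1)^\sharp=\min(l,2),\qquad\min(l,2)^\sharp=2\min(l,1).
\end{equation}
Formula~\eqref{eq:model} reads $Ty=e_0\otimes(Ay_{p-2}+Ty_{p-1})-e_1\otimes Ay_{p-1}$. For $y\in N$ we find $TA^{p-3}Ty=-e_0\otimes A^2y_{p-1}$, so $A^2=0$ on $Q$ by~\eqref{eq:red}. Then $TA^{p-2}Ty=e_0\otimes(AT-TA)y_{p-1}$, so $A$ and $T$ commute on $Q$.

If $D$ is an operator on $Q^\sharp$ with $DN\subseteq I_jN$, then $\dim N/I_jN\le\dim N/DN\le\dim\ker D$.

For $V=\min(l,1)$, take $D=A+T$. The equation $Dy=0$ says
\[y_0=Ay_{p-1},\qquad y_1=\dots=y_{p-2}=0,\qquad Ty_{p-1}=0.\]
Hence $\Phi_V(N)\le\dim Q/TQ=\dim Q/I_2Q=\Phi_{V^\sharp}(Q)$.

For $V=\min(l,2)$, take $D=A^2+T-c^2ATA$ with $c\in\Bbbk^\times$. Write $u=y_{p-1}$ and $v=y_{p-2}$. The components of $Dy=0$ with index at least $2$ say $y_0=-c^2Av$ and $y_1=\dots=y_{p-3}=0$. So $Ay_{p-3}=0$, also when $p=3$. The remaining two components are then $Av+Tu=0$ and $Au+c^2Tv=0$. These are equivalent to
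\[(A+cT)(u+cv)=0,\qquad(A-cT)(u-cv)=0.\]
By Kronecker's normal form for pencils~\cite[Chapter~XII]{Ga}, there is an integer $m$ such that $A+cT$ has an $m$-dimensional kernel on $Q$ for all but finitely many $c$. There is also a subspace $U\subseteq Q$ with $AU=TU$ and $\dim U-\dim AU=m$, namely the sum of the source spaces of the $m$ blocks that have one more column than rows. A suitable $c$ gives $\Phi_V(N)\le2m$.

Since $A^2=0$ and $AT=TA$, both operators map $U+AU$ onto $AU$. So $U+AU$ is a submodule with $\Phi_{V_0}(U+AU)\ge m$. Thus $\Phi_V(N)\le2\,\omega_{V_0}(Q)=\omega_{V^\sharp}(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
By Lemma~\ref{lem:concave}, and by~\eqref{eq:s1} if $s=1$, Proposition~\ref{prop:key} applies to every $V_j$. With Lemmas~\ref{lem:lower} and~\ref{lem:graded} we get
\[V_k(1)\le w_k\le\omega_{V_0}(L_k)\le\omega_{V_1}(L_{k-1})\le\dots\le\omega_{V_k}(L_0)=V_k(1).\qedhere\]
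\end{proof}

\begin{cor}\label{cor:delta}
The number $\delta(G)=\delta(p,r)$ depends only on $p$ and $r$. It is the unique real number $\delta$ such that $V^\sharp=\delta V$ for some non-zero $V\in\CC$, and it is an algebraic integer. If $\xi$ is the positive root of $\xi^2+r\xi=p+r$, then
\[\max(\sqrt2,\lfloor\xi\rfloor)\le\delta\le\xi<\sqrt p.\]
With $\varphi=(1+\sqrt5)/2$, we have
\[\delta(p,r)=\begin{cases}\sqrt2&\text{if }r=p-2,\\ \varphi&\text{if }r=p-3,\\ 2&\text{if }(p-3)/2\le r\le p-4.\end{cases}\]
\end{cor}
\begin{proof}
By Brouwer's theorem, $V\mapsto V^\sharp/V^\sharp(1)$ has a fixed point on the compact convex set $\{V\in\CC:V(1)=1\}$. Whenever $V^\sharp=\lambda V$ with $V(1)=1$, we have $V/p\le V_0\le V$. Since $\sharp$ is monotone and homogeneous, $V_k(1)\asymp\lambda^k$, so $\lambda=\delta$. Choosing a maximizing sequence for each $l$ exhibits $V$ as an eigenvector of an integer matrix.

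The function with $V(0)=0$ and $V(l)=l+\xi+r$ for $l\ge1$ satisfies $V^\sharp(l)\le p+r+\xi l=\xi V(l)$. So $\delta\le\xi$, and $\xi<\sqrt p$ because $\xi>1$. The sequence of $m=\lfloor\xi\rfloor$ terms equal to $m$ is admissible, so $V_{k+1}(1)\ge V_k(m)\ge m^k$. The sequence $(1,1)$ is admissible, so $\delta^2\ge w_2\ge2$.

In the three listed cases, $V(l)=\min(l,\delta)$ satisfies $V^\sharp=\delta V$. Indeed $V^\sharp(1)=\delta$, and for $l\ge2$ the maximum is attained at $(1,1)$, $(1,2)$ and $(2,2)$ respectively. Sequences of length at least $3$ are not admissible in the first two cases, and have sum at most $3$ in the third.
\end{proof}

Here are the values of $\delta(p,r)$ for small primes. For each entry, $\min(l,\delta)$ is an eigenfunction.
\[\begin{array}{c|ccccccccc}
p\backslash r&1&2&3&4&5&6&7&8&9\\\hline
3&\sqrt2\\
5&2&\varphi&\sqrt2\\
7&\sqrt5&2&2&\varphi&\sqrt2\\
11&3&\frac{1+\sqrt{17}}2&\sqrt5&2&2&2&2&\varphi&\sqrt2
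\end{array}\]
For the Gupta--Sidki groups, \eqref{eq:s1} gives $w_k=2^{\lfloor k/2\rfloor}$.

\section{Normal subgroups}
We return to an arbitrary $p$-branch group $G$ on $d$ letters.

\begin{thm}\label{thm:normal}
Let $\theta=\log\delta(G)/\log d$. Then $W(n)\asymp n^\theta$, and the same holds if $\log_p|N:[N,G]|$ is replaced by the rank of $N/[N,G]$. Moreover:
\begin{enumerate}
\item if $\theta>0$, then $\log B(n)\asymp n^{2\theta}$;
\item if $\theta=0$, then $B(n)\asymp n^\kappa(\log n)^j$ for a real number $\kappa\ge1$ and an integer $j\ge0$.
\end{enumerate}
\end{thm}

The \emph{level} of a non-trivial normal subgroup $N$ is the largest $k$ with $N\le\St(k)$.

\begin{lem}\label{lem:level}
There are finitely many normal subgroups of level $0$. There is a constant $C$ such that every normal subgroup $N$ of level $k$ satisfies
\[C^{-1}d^k\le1+\log_p|G:N|\le Cd^k,\qquad\log_p|N:[N,K]|\le Cw_k.\]
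\end{lem}
\begin{proof}
An element moving a vertex $v$ commutes with no non-trivial automorphism supported below $v$, and every finite-index subgroup of $G$ contains such automorphisms. So two non-trivial normal subgroups never commute.

We use the standard commutator argument of~\cite{Gr}. If $g\in N$ moves $x\in X$, and $h,h'\in K^X$ are supported below $x$, then $[[g,h],h']=[h,h']$. Hence every normal subgroup of level $0$ contains the finite-index subgroup $[K,K]^X$, and there are finitely many of them. The intersection $L$ of the groups $[N,K]$, over all $N$ of level $0$, is a normal subgroup of finite index.

If $N$ has level $k$, then its projection from $G^{X^k}$ to $G$ is normal of level $0$. So $L^{X^k}\le[N,K]\le N\le G^{X^k}$ by Lemma~\ref{lem:proj}. Lemma~\ref{lem:dil}, applied to $P=G/L$, gives the bound on $|N:[N,K]|$. Also
\[|G:N|\le|G:\St(k)|\cdot|G:L|^{d^k}\le\bigl(|G:\St(1)|\cdot|G:L|\bigr)^{d^k}.\]
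Finally, if $K$ has level $m$ and $k>m$, then the image of $K^{X^{k-m-1}}$ in $G/\St(k)$ has order at least $p^{d^{k-m-1}}$. This gives the lower bound on $|G:N|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $n$ be large and $k=\lfloor\log_dn\rfloor$, so that $\delta^k\asymp n^\theta$. By Lemma~\ref{lem:level} there is a constant $m$ such that, for non-trivial normal subgroups $N$,
\begin{equation}\label{eq:window}
\operatorname{level}(N)\le k-m\ \Longrightarrow\ |G:N|\le p^n\ \Longrightarrow\ \operatorname{level}(N)\le k+m.
\end{equation}
The same lemma and Proposition~\ref{prop:mult} give $W(n)=O(\delta^k)$.

For the lower bounds, choose $K_0\triangleleft G$ of index $p$ in $K$; this is possible because $G$ is residually a finite $p$-group. Then $K^{X^i}/K_0^{X^i}\cong M_i$ as $G$-modules. For $i=k-m-\operatorname{level}(K_0)$, the group $K_0^{X^i}$ has index at most $p^n$. Above it there is a central, elementary abelian section of rank $w_i\asymp\delta^k$. This proves the assertions on $W$. The section has at least $p^{\lfloor w_i^2/4\rfloor}$ subgroups, and all of them lift to normal subgroups of $G$. This proves the lower bound in~(1).

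To count from above, let $c_i$ be the number of normal subgroups of level $i$. If $N$ has level $i\ge1$, then its projection $H=\pi(N)$ from $G^X$ to $G$ is normal of level $i-1$; we call $N$ a \emph{child} of $H$. By Lemma~\ref{lem:proj}, $N$ is determined by its image in $(H/[H,K])^X$. This group has order at most $p^{dCw_{i-1}}$, and a group of order $p^b$ has at most $p^{b^2}$ subgroups. Hence
\[\log_pc_i\le\log_pc_{i-1}+(dC)^2\delta^{2(i-1)}.\]
If $\delta>1$, then $\log c_i=O(\delta^{2i})$, and \eqref{eq:window} gives the upper bound in~(1).

Suppose now that $\delta=1$. Define the \emph{type} of $H$ as the isomorphism class of the group $P=H/[H,K]$, together with the action of $G/K$ on it and its natural homomorphism to $G/K$. By Lemma~\ref{lem:level} the order of $P$ is bounded, so there are finitely many types.

The children of $H$ correspond to the $G$-invariant subgroups $S\le P^X$ that project onto $P$ and whose image in $(G/K)^X$ lies in $\St(1)/K^X$. By Lemma~\ref{lem:proj}, the type of such a child is $S/[S,K]$, with the homomorphism induced by $S\to\St(1)/K^X\to G/K$. So the type of $H$ determines how many children of each type it has.

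Thus $c_0+\dots+c_k$ counts the paths of length at most $k$, with prescribed starting points, in a finite directed multigraph. By Perron--Frobenius theory it is $\asymp k^j\rho^k$ for some $\rho\ge1$ and some integer $j\ge0$. Now \eqref{eq:window} gives~(2) with $\kappa=\log_d\rho$, and $\kappa\ge1$ because $B(n)>n$.
\end{proof}

\subsection{The Gupta--Sidki groups and their relatives}
Theorem~\ref{thm:normal} and Corollary~\ref{cor:delta} combine to give the results announced in the introduction.

\begin{cor}\label{cor:main}
For a torsion multi-EGS group of degree $r$ on the $p$-ary tree,
\[W(n)\asymp n^{\log_p\delta(p,r)},\qquad\log B(n)\asymp n^{2\log_p\delta(p,r)}.\]
In particular, for every odd prime $p$ the Gupta--Sidki $p$-group satisfies
\[W(n)\asymp n^{\log_p\sqrt2},\qquad\log B(n)\asymp n^{\log_p2}.\]
\end{cor}

Since $\sqrt2\le\delta(p,r)<\sqrt p$, the number of normal subgroups of these groups grows faster than every power of the logarithm of the index, and slower than every positive power of the index.

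\subsection{The classical series}
We check finally that $\theta>0$ forces infinite width in the usual sense, so that Corollary~\ref{cor:main} contains the unboundedness proved in~\cite{B05}. Let $G$ be $p$-branch with $\theta>0$, and choose $k$ with $w_k>1$. Then $\varpi^\lambda M_k=0$ for some $\lambda<d^k$. If $\varpi^mQ=0$, then $Q^{X^k}$ has a series of length $m$ whose factors are sums of copies of $M_k$. By induction, $\varpi^{\lambda^j}$ kills $M_{jk}$.

Hence the dimension subgroup $\{g:g-1\in\varpi^{\lambda^j}\}$ lies in $\St(jk)$, and so do the terms of the lower central and lower exponent-$p$ central series with the same number $\lambda^j$. By Lemma~\ref{lem:level}, $\log_p|G:\St(jk)|$ is at least a constant times $d^{jk}$. Each of the three series therefore has a factor whose logarithmic order is at least a constant times $(d^k/\lambda)^j$. Their factors have bounded exponent, so none of them has finite width.

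If instead $\theta=0$, then all $N$-series have finite width by Theorem~\ref{thm:normal}. For $p$-branch groups, finite width is thus the same condition for these three series, a comparison asked about in~\cite[\S1.3]{B05}.

\end{document}
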